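\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{proplet}[thmlet]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\nt}{\operatorname{int}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Stabilized Ball Packing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siegel and Yao proved that taking the product with a closed symplectic
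surface does not change the answer to the four-dimensional ball packing
problem. Their argument rests on Gromov's h-principle for symplectic
embeddings and on a normal form analysis of blowups along submanifolds. We
give a shorter proof, valid in every genus, which needs neither. The
h-principle is replaced by an explicit solution of a linear equation,
obtained from the Jacobi identity, and the blowups are compared by means of
a single family of two-forms.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Put $B^4(R)=\{\pi|z|^2\le R\}\subset\C^2$, with the form
$\omega_\std=dx_1\wedge dy_1+dx_2\wedge dy_2$. The question of which
collections of balls fit symplectically into $\nt B^4(R)$ goes back to Gromov
\cite{Gr85}. It was settled by work of McDuff--Polterovich, Biran, McDuff,
Li--Liu and Li--Li \cite{MP,Bi,Mc98,LiLiu,LiLi}: apart from volume, the
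obstructions come from the exceptional spheres in blowups of $\CP^2$. For
balls of higher dimension, Siegel and Yao \cite{SY} conjectured that only
volume and Gromov's two ball inequality matter, and a proof is given in the
recent preprint \cite{OAI}. They also showed that, in contrast, every
four-dimensional obstruction survives multiplication by a closed surface.

Throughout, $\Sigma=\Sigma_g(L)$ is a closed connected surface of genus
$g\ge0$, with an area form $\sigma$ of total area $L>0$.

\begin{thmlet}[Siegel--Yao \cite{SY}]\label{thm:main}
For all $R_1,\dots,R_k,R>0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\bigsqcup_{i=1}^k B^4(R_i)\times\Sigma$ embeds symplectically
into $\nt B^4(R)\times\Sigma$;
\item[(ii)] $\bigsqcup_{i=1}^k B^4(R_i)$ embeds symplectically into
$\nt B^4(R)$.
\end{enumerate}
\end{thmlet}

The purpose of this note is to simplify the proof. We keep the strategy of
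\cite{SY}, which is to blow up the embedded tubes, deform the result to a
product, and measure the areas of exceptional spheres. Most of the work lies
in the deformation. In \cite{SY} the cores of the tubes are moved into
standard position using Gromov's parametric h-principle for symplectic
embeddings \cite{Gr86}, an obstruction theory argument with Stiefel manifolds,
and a symplectic isotopy extension theorem. (A second argument there, for
$g=0$ only, uses the Whitney trick and an isotopy lemma for discs from
\cite{BO}.) The blowups are then compared in several stages, using a Moser
normal form near the cores.

We use none of these tools. Our starting point is that, for a map
$(x,y,\phi):\Sigma\to\C^2\times\Sigma$, the induced form
\begin{equation}\label{eq:pullback}
dx_1\wedge dy_1+dx_2\wedge dy_2+\phi^*\sigma
\end{equation}
is an affine function of $y=(y_1,y_2)$. So one can try to move $\phi$ at will
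and cancel the error by solving a linear equation for $y$. This turns out to
be possible for generic $x=(x_1,x_2)$.

\begin{proplet}\label{prop:linear}
For a $C^\infty$-dense set of maps $x:\Sigma\to\R^2$, there is a linear
differential operator $Y=(Y_1,Y_2)$, from one-forms on $\Sigma$ to pairs of
functions, such that
\[
dx_1\wedge dY_1(\alpha)+dx_2\wedge dY_2(\alpha)=d\alpha
\qquad\text{for every one-form }\alpha .
\]
\end{proplet}

The operator $Y$ is given by the formula \eqref{eq:Y}. The results we quote
are the four-dimensional packing criterion, the basic theory of holomorphic
spheres in \cite{MS}, and textbook topology. No result of \cite{SY} is used.

Several of the ideas have classical sources. That generic underdetermined
linear equations can be solved by differential operators is a principle of
Gromov \cite[\S2.3.8]{Gr86}, and our genericity condition is a bracket
condition like H\"ormander's \cite{Ho}. The small parameter argument in
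\S\ref{sec:blowup} is Thurston's \cite{Th}; compare McDuff's construction of
blowups along submanifolds \cite{Mc84}. The use of exceptional spheres as
invariants of a product with a surface goes back to Ruan \cite{Ru}.

\subsection{Open problems}

Siegel and Yao ask whether Theorem~\ref{thm:main} remains true with $\Sigma$
replaced by a closed symplectic manifold of higher dimension. Our method does
not answer this. It relies on the fact that a two-form on an oriented surface
is symplectic as soon as it is positive, which is a convex condition.

\subsection{Sketch of proof of main theorem}

Suppose that (i) holds. There are three steps.
\begin{itemize}
\item If the cores can be deformed to fibers $\{\pt\}\times\Sigma$ through
symplectic surfaces, then the blowup of $\CP^2\times\Sigma$ along the tubes
is deformation equivalent to $M\times\Sigma$, where $M$ is a $k$-fold blowup
of $\CP^2$ (\S\ref{sec:blowup}).
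\item Exceptional classes of $M$ have positive area for every form in this
deformation class (\S\ref{sec:curves}).
\item The cores can always be so deformed. We homotope $\phi$ to a
diffeomorphism, keeping \eqref{eq:pullback} fixed by means of
Proposition~\ref{prop:linear}, and then shrink the $\C^2$ component linearly
to a point (\S\ref{sec:isotopy}).
\end{itemize}
In \S\ref{sec:proof} we combine these steps with the four-dimensional
criterion to obtain (ii).

\section{Blowing up along symplectic surfaces}\label{sec:blowup}

Normalize the Fubini--Study form $\omega_\FS$ so that lines have area $1$.
Fix distinct points $q_1,\dots,q_k$ in the affine part of $\CP^2$, and let
$\beta_M:M\to\CP^2$ be the complex blowup at these points. Write $A$ for the
line class and $E_1,\dots,E_k$ for the classes of the exceptional curves. We
also regard these as classes in $M\times\Sigma$. Fix a K\"ahler form $\kappa$
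on $M$ obtained by a small symplectic blowup.

Let $j$ be a complex structure on $\Sigma$ compatible with $\sigma$, and let
$J_0$ be the product complex structure on $\C^2\times\Sigma$. Let $S$ be the
disjoint union of $k$ copies of $\Sigma$. We call $f:S\to\CP^2\times\Sigma$
\emph{standard} if on the $i$th copy it has the form
$s\mapsto(q_i,\phi_i(s))$, with $\phi_i$ an orientation-preserving
diffeomorphism.

\begin{proposition}\label{prop:blowup}
Equip $X=\CP^2\times\Sigma$ with $\omega=a\,\omega_\FS+\sigma$, where $a>0$,
and let $\iota=\bigsqcup\iota_i:\bigsqcup B^4(R_i)\times\Sigma\to X$ be a
symplectic embedding. Suppose there are smooth paths of symplectic forms
$\eta_t$ on $X$ and of embeddings $f_t:S\to X$, for $t\in[0,1]$, such that
\[
\eta_0=\eta_1=\omega,\qquad f_t^*\eta_t>0,\qquad f_0=\iota(0,\cdot),\qquad
f_1\text{ is standard}.
\]
Then for any $a_i\in(0,R_i)$ there is a symplectic form $\Omega$ on
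$M\times\Sigma$, joined to $\kappa+\sigma$ by a path of symplectic forms,
with $\Omega(A)=a$ and $\Omega(E_i)=a_i$.
\end{proposition}

\subsection{Extending the isotopy}

We only need to extend $f_t$ smoothly, not symplectically. Recall that a
two-form $\eta$ \emph{tames} $J_0$ if $\eta(v,J_0v)>0$ for all $v\neq0$. Such
a form is nondegenerate.

\begin{lemma}\label{lem:extend}
There are a path of symplectic forms $\omega_t$ on $X$ and a diffeomorphism
$\psi$ of $X$, isotopic to the identity, such that:
\begin{enumerate}
\item[(a)] $\omega_0=\omega$ and $\omega_1=\psi^*\omega$;
\item[(b)] $\iota^*\omega_t$ tames $J_0$ along $\{0\}\times S$ for all $t$;
\item[(c)] for small $z$ we have
$\psi(\iota_i(z,s))=(q_i+\chi_i(s)z,\ \phi_i(s))$ in affine coordinates,
for some smooth maps $\chi_i:\Sigma\to GL_2(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\eta_t$-orthogonal complements of the surfaces $f_t(S)$ form a
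symplectic vector bundle over $S\times[0,1]$. At $t=0$ it is trivialized by
$d\iota$, and we extend this to a symplectic trivialization $e_t$. At $t=1$
the fibers are the Hermitian spaces $T_{q_i}\CP^2$. Since $Sp(4,\R)$
deformation retracts to $U(2)$, we can arrange that $e_1$ is complex linear,
without changing $e_0$. Let $\chi_i$ be the matrix of $e_1$ in affine
coordinates.

Choose a path of metrics $G_t$ on $X$ whose ends are products of the
Euclidean metric with a metric on $\Sigma$: near $f_0(S)$ in the coordinates
$\iota$ for $t=0$, and near $f_1(S)$ in affine coordinates for $t=1$. For
small $\delta>0$ the maps
\[
\theta_t(z,s)=\exp^{G_t}_{f_t(s)}\bigl(e_t(s)z\bigr)
\]
are embeddings of $B^4(\delta)\times S$. Here $\theta_0=\iota$, and
$\theta_1$ is the right-hand side of (c). The isotopy extension theorem
\cite[Ch.~8]{Hi} gives an isotopy $\psi_t$ of $X$, starting at the identity,
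with $\psi_t\circ\iota=\theta_t$. Put $\psi=\psi_1$ and
$\omega_t=\psi_t^*\eta_t$. Then (a) and (c) hold. Along $\{0\}\times S$ we
have $\iota^*\omega_t=\theta_t^*\eta_t=\omega_\std\oplus f_t^*\eta_t$, which
gives (b).
\end{proof}

\subsection{Two symplectic forms on the blowup}

Form $\wt X$ by replacing each tube $\iota_i(B^4(R_i)\times\Sigma)$ in $X$
with $\wt B^4(R_i)\times\Sigma$, where $\wt B^4(R_i)$ is the complex blowup
of the ball at $0$. Let $\beta:\wt X\to X$ be the projection. The structure
$J_0$ lifts to the blown-up tubes. The kernel of $d\beta$ consists of the
vectors tangent to the spheres $\CP^1\times\{s\}$ lying over the cores, which
we call the \emph{contracted spheres}.

The first form is the usual symplectic blowup of sizes $a_i$ (compare
\cite{MP}). On $\C^2\setminus\{0\}$ put $\mu=\pi|z|^2$ and
$\gamma=\frac1{2\mu}\sum_n(x_n\,dy_n-y_n\,dx_n)$. Then
$d(\mu\gamma)=\omega_\std$, and $d\gamma$ is the pullback of the
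Fubini--Study form of $\CP^1$. Since $a_i<R_i$, there is a smooth function
$h_i$ on $[0,R_i]$ with $h_i'>0$ which equals $a_i+c\mu$ near $0$, for some
$c>0$, and equals $\mu$ near $R_i$. The form
\[
d\bigl(h_i(\mu)\gamma\bigr)=h_i'(\mu)\,d\mu\wedge\gamma+h_i(\mu)\,d\gamma
\]
is K\"ahler, because it is a positive multiple of $\omega_\std$ on the
complex line through $z$ and on its orthogonal complement, with no cross
terms. Near the origin it equals $a_i\,d\gamma+c\,\omega_\std$, so it extends
to a K\"ahler form on $\wt B^4(R_i)$. Adding $\sigma$, and extending by
$\omega$ outside the tubes, we obtain a symplectic form $\Omega_0$ on
$\wt X$. It has area $a_i$ on the contracted spheres in the $i$th tube. On the
complement of the contracted spheres, $\Omega_0-\beta^*\omega$ is exact, with
primitive $(h_i(\mu)-\mu)\gamma$ in the $i$th tube and $0$ outside the tubes.

The second form comes from the product. By Lemma~\ref{lem:extend}(c), the map
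$\psi$ is complex linear on the normal fibers of the cores. It therefore
lifts to a diffeomorphism $\Psi:\wt X\to M\times\Sigma$, which takes each
contracted sphere biholomorphically to an exceptional curve in a fiber
$M\times\{\pt\}$. Put $\Omega_1=\Psi^*(\kappa+\sigma)$. Both $\Omega_0$ and
$\Omega_1$ restrict to positive area forms on the contracted spheres.

\subsection{Joining the two forms}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
Consider the closed forms
\[
\Omega_{t,\eps}=(1-\eps)\,\beta^*\omega_t
+\eps\bigl((1-t)\Omega_0+t\,\Omega_1\bigr),
\qquad 0\le t\le1,\quad 0<\eps\le1 .
\]
We check that they are nondegenerate in three cases.

\emph{The case $t=0$.} Outside the tubes, $\Omega_{0,\eps}=\omega$. On the
blown-up tubes it is the sum of a semipositive $(1,1)$-form and a K\"ahler
form.

\emph{The case $t=1$.} The form $\Omega_{1,\eps}$ is the pullback under
$\Psi$ of the K\"ahler form
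$(1-\eps)a\,\beta_M^*\omega_\FS+\eps\kappa+\sigma$.

\emph{The case of small $\eps$.} By Lemma~\ref{lem:extend}(b), there is
$\delta>0$ such that every $\iota^*\omega_t$ tames $J_0$ on
$B^4(\delta)\times S$. Let $K=\beta^{-1}(\iota(B^4(\delta)\times S))$. On the
compact set of pairs $(t,v)$, with $v$ a unit tangent vector at a point of
$K$, consider the functions
\[
P=\beta^*\omega_t(v,J_0v),\qquad
Q=\bigl((1-t)\Omega_0+t\,\Omega_1\bigr)(v,J_0v).
\]
We have $P\ge0$. If $P=0$ then $v$ is tangent to a contracted sphere, and so
$Q>0$. Thus $P$ has a positive lower bound on the compact set $\{Q\le0\}$,
and $(1-\eps)P+\eps Q>0$ everywhere for all small $\eps>0$. That is,
$\Omega_{t,\eps}$ tames $J_0$ on $K$. On the closure of $\wt X\setminus K$
the forms $\beta^*\omega_t$ are nondegenerate, so by compactness the same is
true of $\Omega_{t,\eps}$ for all $t$ and all small $\eps$.

For small $\eps_0>0$, letting $(t,\eps)$ run along the segments
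$(0,1)\to(0,\eps_0)\to(1,\eps_0)\to(1,1)$ now joins $\Omega_0$ to $\Omega_1$
through symplectic forms. Hence $\Omega=(\Psi^{-1})^*\Omega_0$ is joined to
$\kappa+\sigma$, and $\Omega(E_i)=a_i$. Finally, let $\ell\subset\CP^2$ be a
line missing the points $q_i$. The sphere $\psi^{-1}(\ell\times\{\pt\})$
misses the cores, so $\Omega_0$ and $\omega$ have the same integral over it.
This integral is $a$, since $\psi$ is isotopic to the identity. Thus
$\Omega(A)=a$.
\end{proof}

\section{Stabilizing exceptional spheres}\label{sec:curves}

Let $\mathcal E\subset H_2(M;\Z)$ be the set of classes of embedded
$\kappa$-symplectic spheres of self-intersection $-1$.

\begin{lemma}\label{lem:positive}
If a symplectic form $\Omega$ on $M\times\Sigma$ is joined to $\kappa+\sigma$
by a path of symplectic forms, then $\Omega(E)>0$ for every
$E\in\mathcal E$.
\end{lemma}

We use the simplest Gromov--Witten invariant \cite[\S\S6.6, 7.1]{MS}. Let $W$
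be a closed symplectic six-manifold, which is automatically semipositive, and
let $E\in H_2(W;\Z)$ satisfy $c_1(E)=1$. For generic tame $J$, the evaluation
map on the moduli space of simple $J$-holomorphic spheres in class $E$ with
one marked point is a four-dimensional pseudocycle. Its class
$GW_E\in H_4(W;\R)$ is independent of $J$ and is constant along paths of
symplectic forms. If $GW_E\ne0$ then the moduli space is nonempty, so $E$ has
positive area.

\begin{proof}
Represent $E$ by an embedded symplectic sphere $C\subset M$. By adjunction,
$c_1(E)=1$. Choose a $\kappa$-compatible $J_M$ for which $C$ is holomorphic,
and consider a stable $(J_M\times j)$-holomorphic curve of genus zero in
class $E$. Its components project to $\Sigma$ with nonnegative degrees whose
sum is zero, so the curve lies in a fiber $M\times\{s\}$. Since
$E\cdot C=-1$, positivity of intersections forces some component to cover
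$C$. That component uses up all the area, so the curve is $C\times\{s\}$.

Each of these spheres is regular. Indeed, its linearized operator is the
direct sum of the operator of $C\subset M$, which is onto by automatic
transversality \cite[Lem.~3.3.3]{MS}, and the operator $\bar\partial$ on the
trivial line bundle over $\CP^1$, which is onto as well. By Gromov
compactness and the implicit function theorem, for every $J$ close to
$J_M\times j$ the moduli space with one marked point is a copy of
$C\times\Sigma$, with evaluation map close to the inclusion. Therefore
$GW_E=\pm[C\times\Sigma]\neq0$ for $\kappa+\sigma$, and hence also for
$\Omega$.
\end{proof}

\section{Straightening symplectic surfaces}\label{sec:isotopy}

\subsection{The linear equation}

Define the Poisson bracket on $\Sigma$ by $du\wedge dv=\{u,v\}\,\sigma$.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Put
\[
x_3=\{x_1,x_2\},\qquad x_4=\{x_1,x_3\},\qquad x_5=\{x_2,x_3\}.
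\]
We first show that, for generic $x$, the differentials $dx_1,\dots,dx_5$ span
every cotangent space. At a point where $dx_1\neq0$, the vector field
$V=\{x_1,\cdot\}$ is nonzero, and
\[
dx_1\wedge dx_2=(Vx_2)\,\sigma,\qquad
dx_1\wedge dx_3=(V^2x_2)\,\sigma,\qquad
dx_1\wedge dx_4=(V^3x_2)\,\sigma .
\]
So spanning can fail there only if the first three derivatives of $x_2$ along
the flow line of $V$ vanish. For a fixed $3$-jet of $x_1$, these are three
independent linear conditions on the $3$-jet of $x_2$. They therefore define
a submanifold of codimension $3$ in the jet space $J^3(\Sigma,\R^2)$. The
same reasoning applies where $dx_2\neq0$, with $x_5$ in place of $x_4$. The
remaining condition $dx_1=dx_2=0$ has codimension $4$. Since $\dim\Sigma=2$,
Thom's transversality theorem \cite[Ch.~II, \S4]{GG} shows that, for a dense
set of maps $x$, the $3$-jet of $x$ avoids all three submanifolds.

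Fix such an $x$, and choose a right inverse of the bundle surjection
$\Sigma\times\R^5\to T^*\Sigma$ given by $u\mapsto-\sum_n u_n\,dx_n$. This
writes each one-form as $\alpha=-\sum_n u_n\,dx_n$, with functions $u_n$
depending linearly on $\alpha$, and then
\[
d\alpha=\sum_{n=1}^5\{x_n,u_n\}\,\sigma .
\]
It remains to eliminate the last three terms. Put
$w=u_3-\{x_1,u_4\}-\{x_2,u_5\}$. The Jacobi identity gives
\begin{align*}
\{x_4,u_4\}&=\{x_1,\{x_3,u_4\}\}-\{x_3,\{x_1,u_4\}\},\\
\{x_5,u_5\}&=\{x_2,\{x_3,u_5\}\}-\{x_3,\{x_2,u_5\}\},\\
\{x_3,w\}&=\{x_1,\{x_2,w\}\}-\{x_2,\{x_1,w\}\}.
\end{align*}
Hence $\sum_n\{x_n,u_n\}=\{x_1,Y_1\}+\{x_2,Y_2\}$, where
\begin{equation}\label{eq:Y}
Y_1=u_1+\{x_3,u_4\}+\{x_2,w\},\qquad
Y_2=u_2+\{x_3,u_5\}-\{x_1,w\}.
\end{equation}
This is the required operator.
\end{proof}

\subsection{The isotopy}

Call a map $f$ from $\Sigma$ or $S$ to $\C^2\times\Sigma$ \emph{positive} if
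$f^*(\omega_\std+\sigma)>0$. This is a $C^1$-open condition, and positive
maps are immersions.

We recall that a degree one map $\Sigma\to\Sigma$ is homotopic to an
orientation-preserving diffeomorphism. For $g=0$ this is Hopf's degree
theorem. For $g\ge1$ the map is onto on $\pi_1$, hence an isomorphism on
$\pi_1$ because surface groups are Hopfian, and the Dehn--Nielsen--Baer
theorem applies \cite[Ch.~8]{FM}.

\begin{proposition}\label{prop:isotopy}
Let $f_0:S\to\C^2\times\Sigma$ be an embedding with
$f_0^*(\omega_\std+\sigma)=\sigma$ on each copy of $\Sigma$, and let
$p_1,\dots,p_k\in\C^2$ be distinct. Then $f_0$ is isotopic through positive
embeddings to a map which on the $i$th copy is $s\mapsto(p_i,\phi_i(s))$,
with $\phi_i$ an orientation-preserving diffeomorphism.
\end{proposition}

\begin{proof}
We first find a homotopy through positive maps, treating each copy of
$\Sigma$ separately. Write the map on the $i$th copy as $(x,y,\phi)$.
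Integrating \eqref{eq:pullback} gives $\int_\Sigma\phi^*\sigma=L$, so $\phi$
has degree one. Choose a smooth homotopy $\phi^t$ from $\phi$ to an
orientation-preserving diffeomorphism $\phi_i$.

\emph{Step 1.} Move $x$ along a short straight segment to a map for which
Proposition~\ref{prop:linear} holds, and call the new map $x$ again.
Positivity is preserved, since it is an open condition.

\emph{Step 2.} The homotopy formula gives a smooth family of one-forms
$\alpha_t$ with $\alpha_0=0$ and $d\alpha_t=\phi^*\sigma-(\phi^t)^*\sigma$.
By \eqref{eq:pullback} and Proposition~\ref{prop:linear}, the maps
\[
\bigl(x,\ y+Y(\alpha_t),\ \phi^t\bigr)
\]
all induce the same two-form on $\Sigma$, so they are all positive. At $t=1$
we reach a positive map $F=(\zeta,\phi_i)$, with $\zeta:\Sigma\to\C^2$.

\emph{Step 3.} The maps $((1-t)\zeta+tp_i,\ \phi_i)$ join $F$ to
$(p_i,\phi_i)$. They induce the forms
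\[
(1-t)^2\,F^*(\omega_\std+\sigma)+\bigl(1-(1-t)^2\bigr)\,\phi_i^*\sigma>0 .
\]

Concatenating, we obtain a smooth path of positive maps
$f_t:S\to\C^2\times\Sigma$ which is constant near $t=0$ and $t=1$, where it
consists of embeddings. A double point $f_t(s)=f_t(s')$ with $s\neq s'$
imposes six equations on the five variables $(s,s',t)$. By general position,
an arbitrarily small perturbation of the path, fixed near its ends, removes
all double points. The perturbed maps are still positive, so they are
embeddings.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\subsection{The packing criterion in dimension four}

McDuff and Polterovich reduced the four-dimensional problem to the
description of the symplectic cone of $M$, and that cone was determined in the
subsequent works cited below. See \cite[\S1.2]{MSch} for a summary.

\begin{theorem}[\cite{MP,Bi,Mc98,LiLiu,LiLi}]\label{thm:four}
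The union $\bigsqcup_{i=1}^kB^4(R_i)$ embeds symplectically into
$\nt B^4(R)$ if and only if $\sum_iR_i^2<R^2$ and
\[
dR-\sum_i m_iR_i>0\qquad\text{for every class }\
dA-\sum_i m_iE_i\in\mathcal E .
\]
\end{theorem}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To pass from (ii) to (i), take the product with the identity map of $\Sigma$.

Conversely, let $\iota$ be an embedding as in (i). Its image is compact, so
it lies in $\nt B^4(\lambda R)\times\Sigma$ for some $\lambda\in(0,1)$.
Comparing volumes gives $\sum_iR_i^2<R^2$. Put $a=\lambda R$ and
$a_i=\lambda R_i$.

For each $\rho>0$, the map
$\nu_\rho(z)=[z_1:z_2:\sqrt{\rho/\pi-|z|^2}\,]$ is a symplectomorphism from
$\nt B^4(\rho)$ onto the affine part of $(\CP^2,\rho\,\omega_\FS)$. Apply
Proposition~\ref{prop:isotopy} to $f_0=\iota(0,\cdot)$ and the points
$p_i=\nu_a^{-1}(q_i)$. The resulting isotopy $f_t$ begins and ends in
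$\nt B^4(a)\times\Sigma$, although it may leave this set in between. Choose a
smooth function $\rho(t)$ with $\rho(0)=\rho(1)=a$ such that
$f_t(S)\subset\nt B^4(\rho(t))\times\Sigma$ for all $t$. Then the forms
$\eta_t=\rho(t)\,\omega_\FS+\sigma$ and the embeddings
$(\nu_{\rho(t)}\times\mathrm{id})\circ f_t$ satisfy the hypotheses of
Proposition~\ref{prop:blowup} for $(\nu_a\times\mathrm{id})\circ\iota$.

Let $\Omega$ be the form given by that proposition. By
Lemma~\ref{lem:positive}, every class $E=dA-\sum_im_iE_i\in\mathcal E$
satisfies
\[
0<\Omega(E)=\lambda\Bigl(dR-\sum_im_iR_i\Bigr).
\]
Both conditions of Theorem~\ref{thm:four} hold, and (ii) follows.
\end{proof}

\end{document}
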